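\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\G}{\Gamma}
\newcommand{\bG}{\partial\Gamma}
\newcommand{\DDD}{\mathcal D}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ep}{\varepsilon}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Harmonic measures of maximal dimension]
{Harmonic measures of maximal dimension on hyperbolic groups:
a counting argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Blach\`ere, Ha\"{\i}ssinsky and
Mathieu on symmetric random walks on a hyperbolic group whose harmonic measure
has maximal dimension. The rigidity comes from applying the Cauchy--Schwarz
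inequality to the number of occurrences of a given element along geodesics.
We also include a short proof of their dimension formula.
\end{abstract}

\maketitle

\section{Introduction}

The boundary of a hyperbolic group $\G$ receives measures from two sources.
An invariant metric on $\G$ produces quasiconformal measures, which record how
the group grows. A random walk produces a harmonic measure, which records where
its trajectories end. S.\,Blach\`ere, P.\,Ha\"{\i}ssinsky and P.\,Mathieu
\cite{bhm} computed the dimension of the harmonic measure and found a strong
rigidity phenomenon: this dimension is maximal only when the two measures agree
up to a bounded density, and the metric is then determined by the walk up to a
scaling factor and a bounded error.

The proofs of this rigidity that we know go through the ergodic theory of the
boundary or of a dynamical system attached to $\G$. The argument of \cite{bhm}
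combines the identification of the Martin boundary, deviation inequalities for
the walk, the differentiation of measures, and the ergodicity of the action on
pairs of boundary points. I.\,Gekhtman and G.\,Tiozzo \cite{gt} carried this
scheme over to geometrically finite actions. For word metrics, R.\,Tanaka
\cite{tan} turned the question into one of strict convexity, which he settled
with transfer operators. Strict convexity for general pairs of metrics is due to
S.\,Cantrell and R.\,Tanaka \cite{ct}, who work with Mineyev's flow and a
family of Patterson--Sullivan measures. P.-L.\,Blayac, R.\,Canary, F.\,Zhu and
A.\,Zimmer \cite{bczz} derive it, for convergence groups, from the ergodicity of
such measures. See also \cite{kz} for measurable rigidity in a wider setting,
and \cite{cccr} for a recent thermodynamic approach.

Our purpose is to replace these tools by an estimate on finite sums. The two
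measures correspond to two weights $p$ and $q$ on $\G$, each of which behaves
like a probability law on the words of a given length. Suppose that
$\sqrt{pq}$ also keeps a definite mass on long words. Under this third weight, a
given element $g$ occurs inside a long word with mean frequency at least a
constant times $\sqrt{p(g)q(g)}$. Under $q$, the mean square of the same
frequency is at most a constant times $q(g)^2$. The Cauchy--Schwarz inequality
then bounds $p(g)$ by a constant times $q(g)$, and this is the whole of the
rigidity.

We now state the results precisely.

\subsection{Geometric setting}
Throughout, $\G$ is a non-elementary hyperbolic group with a fixed word length
$|\cdot|$. As in \cite{bhm}, $\DDD(\G)$ is the set of left-invariant hyperbolic
metrics on $\G$ for which the identity map is a quasi-isometry to the word
metric. They need not be geodesic. For $d\in\DDD(\G)$, the growth rate
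$$v=\limsup_{R\to\infty}\frac1R\log\#\{x\in\G : d(e,x)\le R\}$$
is positive and finite. We write $d_\ep$ for a visual metric of parameter $\ep$
associated with $d$ on the boundary $\bG$. Visual metrics and quasiconformal
measures are defined in Section \ref{S2}. The base point is the neutral element
$e$; another choice would change the geometric quantities below by bounded
amounts only.

\subsection{The random walk and its Green metric}
Let $\mu$ be a symmetric probability measure whose support generates $\G$, with
finite first moment $\sum_x|x|\mu(x)$. Let $(Z_n)$ be the right random walk with
increments of law $\mu$, and let $\mu^n$ be the law of $Z_n$ when $Z_0=e$. The
walk converges to a point $Z_\infty\in\bG$, whose law is the harmonic measure
$\nu$. The entropy of the walk and its drift with respect to $d$ are
$$h=\lim_n-\frac1n\sum_x\mu^n(x)\log\mu^n(x)\,,\qquad
\ell=\lim_n\frac1n\EE[d(e,Z_n)]\,.$$
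Let $G(x,y)=\sum_{n\ge0}\mu^n(x^{-1}y)$ be the Green function, so that
$F(x,y)=G(x,y)/G(e,e)$ is the probability of ever reaching $y$ from $x$. The
{\it Green metric} of S.\,Blach\`ere and S.\,Brofferio \cite{bb} is
$$d_G(x,y)=-\log F(x,y)\,.$$
As in \cite{bhm}, the theorems assume that $d_G\in\DDD(\G)$. This holds whenever
$\mu$ is finitely supported, see Appendix \ref{app}.

\subsection{Harmonic measures with maximal dimension}
Our main object is the following statement, which contains
\cite[Thm.\,1.5]{bhm}.

\begin{theorem}\label{main}
Let $d\in\DDD(\G)$ and let $\rho$ be a quasiconformal measure on
$(\bG,d_\ep)$. Let $\mu$ be a symmetric law with generating support and finite
first moment such that $d_G\in\DDD(\G)$. Then these five conditions are
equivalent:
\begin{itemize}
\item[(i)] $h=\ell v$;
\item[(ii)] $\rho$ and $\nu$ have the same null sets;
\item[(iii)] $C^{-1}\rho\le\nu\le C\rho$ for some constant $C$;
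\item[(iv)] $|d_G-vd|$ is bounded on $\G\times\G$;
\item[(v)] $\nu$ is a quasiconformal measure on $(\bG,d_\ep)$.
\end{itemize}
When they fail, $h<\ell v$ and the measures $\rho$ and $\nu$ are mutually
singular.
\end{theorem}

In \cite{bhm} the law $\mu$ is required to have an exponential moment. We make
no claim of priority for dropping this assumption, since that can also be done
by means of \cite{ct} or \cite{bczz}. What we believe to be new is the counting
proof of Proposition \ref{gap}, which leads directly to (iv) from either (i) or
(ii).

Besides basic hyperbolic geometry, the proof of Theorem \ref{main} relies on two
outside results: the embedding theorem of M.\,Bonk and O.\,Schramm, and the fact
that the walk converges to the boundary with positive speed. No statement of
\cite{bhm} is assumed.

\subsection{The dimension formula}
The lemmata needed for Theorem \ref{main} also give the other main result of
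that paper \cite[Thm.\,1.3 and Cor.\,1.4]{bhm}. It has since been extended by
R.\,Tanaka \cite{tan2}.

\begin{theorem}\label{dim}
Let $d$ and $\mu$ be as in Theorem \ref{main}, and let $B_\ep(\xi,t)$ denote the
balls of $d_\ep$. For $\nu$-almost every $\xi$,
$$\lim_{t\to0}\frac{\log\nu(B_\ep(\xi,t))}{\log t}=\frac{h}{\ep\ell}\,.$$
Consequently, $\nu$ has Hausdorff dimension $h/(\ep\ell)$.
\end{theorem}

Since $(\bG,d_\ep)$ has dimension $v/\ep$, condition (i) above says that the
dimension of $\nu$ is as large as possible.

\subsection{Outline of the paper}
Sections \ref{S2} and \ref{S3} contain known facts about the geometry and the
walk, with short proofs. Section \ref{S4} contains the counting argument and
completes the proof of Theorem \ref{main}. The rest is not needed for that
theorem: Section \ref{S5} proves Theorem \ref{dim}, and the appendix discusses
the assumption $d_G\in\DDD(\G)$.

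\subsection{Notation}
We set $S_n=\{x\in\G:|x|=n\}$ and, for a left-invariant metric $D$, we
abbreviate $D(e,x)$ to $D(x)$. The relation $a\lesssim b$ stands for $a\le Cb$,
and $a\asymp b$ for $a\lesssim b\lesssim a$. The constants implied by these
symbols and by $O(1)$ may depend on the group, the metrics and the measures.
They never depend on the points or integers under consideration.

\section{Hyperbolic groups and measures at infinity}\label{S2}

\subsection{Hyperbolic metrics}
The Gromov product of a metric $D$ is
$$(x|y)^D_z=\tfrac12\{D(z,x)+D(z,y)-D(x,y)\}\,.$$
We omit $D$ for the word metric, and $z$ when $z=e$. The product is extended to
boundary points by taking lower limits. Hyperbolicity means that
$$(x|y)^D_z\ge\min\{(x|u)^D_z,(u|y)^D_z\}-\de$$
for some constant $\de$; after enlarging $\de$, this also holds when $x,y,u$
are allowed to lie at infinity. A {\it visual metric} of parameter $\ep$ for $D$
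is a metric on the boundary comparable to $\exp(-\ep(\cdot|\cdot)^D)$.

Geodesics will always be those of the word metric. We use the following standard
facts, see \cite{bh,gh}. The space $\G\cup\bG$ is compact and metrisable, and no
point of $\bG$ is fixed by all of $\G$. Every geodesic triangle has a
{\it centre}, that is, a point of $\G$ within bounded distance of the three
sides. Finally, for each $R$ there is a constant $L(R)$ such that, if $(x_k)$ is
a geodesic from $e$ to $x\in\G\cup\bG$ and $z\in\G$, then
\begin{equation}\label{fellow}
(e|x)_z\le R\ \hbox{ and }\ |z|\le|x|\quad\Longrightarrow\quad
|z^{-1}x_{|z|}|\le L(R)\,.
\end{equation}
Here $|x|=\infty$ when $x\in\bG$.

\begin{lemma}\label{prod}
If $D\in\DDD(\G)$, then $1+(x|y)^D_z\asymp1+(x|y)_z$ for all $x,y,z\in\G$.
\end{lemma}

\begin{proof}
We argue as in \cite[\S\,A.3]{bhm}. Every hyperbolic metric space embeds
isometrically in a geodesic hyperbolic space \cite[Thm.\,4.1]{bs}; embed
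$(\G,D)$ in such a space $Y$. Word geodesics are uniform quasigeodesics of $Y$.
By the Morse lemma \cite[Thm.\,III.H.1.7]{bh}, each of them stays within bounded
distance of a geodesic of $Y$ with the same ends. Hence, if $c$ is a centre of
the triangle $xyz$, then $D(x,y)=D(x,c)+D(c,y)+O(1)$, and likewise for the other
two sides. This gives $(x|y)^D_z=D(z,c)+O(1)$. The same formula holds for the
word metric, and the two metrics are quasi-isometric.
\end{proof}

It follows that all the metrics in $\DDD(\G)$ define the same compactification
$\G\cup\bG$, and that the lemma remains true for $x,y\in\G\cup\bG$.

The next lemma says that two words can be joined with little cancellation. It is
classical, see \cite{al} and \cite[Lemma 2.4]{gou}.

\begin{lemma}\label{glue}
There is a constant $K$ such that, for all $x,y\in\G$, some $u\in\G$ with
$|u|\le K$ satisfies $|xuy|\ge|x|+|y|-K$.
\end{lemma}

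\begin{proof}
Otherwise, let $(x_n,y_n)$ be a counterexample for $K=n$. For fixed $u$ and
$n\ge|u|$, we get $2(x_n^{-1}|uy_n)\ge n-|u|$. Along a subsequence, $x_n^{-1}$
and $y_n$ therefore converge to boundary points $\xi$ and $\eta$ such that
$u\eta=\xi$ for every $u$. So $\G$ fixes $\eta$, which is impossible.
\end{proof}

\subsection{Quasiconformal measures}
Let $D\in\DDD(\G)$.

\medskip

\noindent{\bf Busemann functions.} For $\xi\in\bG$ and $x\in\G$, put
$$\be^D_\xi(x)=\limsup_{y\to\xi}\{D(e,y)-D(x,y)\}=D(x)-2(e|\xi)^D_x\,.$$
By hyperbolicity, along any sequence tending to $\xi$, all the limit values of
the expression in braces are within $O(1)$ of $\be^D_\xi(x)$.

\medskip

\noindent{\bf Definition.} A probability measure $\si$ on $\bG$ is
{\it $D$-quasiconformal} if its translates $x\si$, $x\in\G$, are absolutely
continuous with respect to $\si$ and satisfy
$$\frac{d(x\si)}{d\si}(\xi)\asymp\exp\be^D_\xi(x)\qquad\si\hbox{-a.e.}$$
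A {\it quasiconformal measure on $(\bG,d_\ep)$} is, up to normalisation, a
$vd$-quasiconformal measure.

\medskip

Such measures come from the Patterson--Sullivan construction, see \cite{co} and
\cite[\S\,2]{ct}. In Theorem \ref{main} the measure $\rho$ is given, and we use
nothing about it beyond this definition.

\medskip

\noindent{\bf Shadows.} For $x\in\G$ and $R\ge0$, consider the closed set
$$\mho_R(x)=\{\xi\in\bG:(e|\xi)_x\le R\}\,.$$
Fix $R$. The shadows of the points of $S_n$ cover $\bG$, because a geodesic ray
from $e$ meets $S_n$. By (\ref{fellow}), the multiplicity of this cover is
bounded independently of $n$. Its mesh tends to $0$ as $n\to\infty$, because any
two points $\xi,\eta\in\mho_R(x)$ satisfy $(\xi|\eta)\ge|x|-R-O(1)$.

We recall the lemma of the shadow of D.\,Sullivan and M.\,Coornaert \cite{co},
with its usual proof.

\begin{lemma}\label{shadow}
Let $\si$ be $D$-quasiconformal. For every large enough $R$, we have
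$\si(\mho_R(x))\asymp e^{-D(x)}$, with constants depending on $R$. In
particular,
\begin{equation}\label{spheres}
\sum_{x\in S_n}e^{-D(x)}\asymp1\,.
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{prod} shows that $\be^D_\xi(x)=D(x)+O(1)$ on $\mho_R(x)$. Therefore
$$e^{D(x)}\si(\mho_R(x))\asymp\si(x^{-1}\mho_R(x))\le1\,,$$
and we need a uniform lower bound for the measure of the set
$x^{-1}\mho_R(x)=\{\xi:(x^{-1}|\xi)\le R\}$. The support of $\si$ is
$\G$-invariant, so it contains two distinct points. Choose neighbourhoods $U$
and $U'$ of these points such that $(\cdot|\cdot)$ is bounded on $U\times U'$.
Any two points outside $x^{-1}\mho_R(x)$ have product at least $R-\de$. Hence,
for large $R$, this set contains $U$ or $U'$, and both have positive measure.

Summing over $S_n$ gives (\ref{spheres}), since the shadows cover $\bG$ with
bounded multiplicity.
\end{proof}

\noindent{\bf Remark.} If a measure is $sd$-quasiconformal for some $s>0$, then
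(\ref{spheres}) forces $s=v$. So the meaning of (v) in Theorem \ref{main} does
not change if the exponent is left unspecified.

\section{Random walks and the Green metric}\label{S3}

Let $\mu$ be as in Theorem \ref{main}. We write $\PP^x$ and $\EE^x$ for the walk
started at $x$, and omit $x$ when $x=e$. For a left-invariant metric $D$
quasi-isometric to the word metric, let $\ell_D=\lim\EE[D(Z_n)]/n$. By Kingman's
theorem this is also the almost sure limit of $D(Z_n)/n$. We write $\ell_0$ for
the word metric and $\ell_G$ for the Green metric.

We take the following result from \cite[\S\,7]{kai}. Its last assertion is used
only in Section \ref{S5}.

\begin{theorem}[V.\,Kaimanovich]\label{kai}
The drift $\ell_0$ is positive, and $Z_n$ almost surely converges to a point
$Z_\infty\in\bG$. Almost surely, a geodesic ray $(\xi_k)$ from $e$ to $Z_\infty$
satisfies $|Z_n^{-1}\xi_{\lfloor\ell_0n\rfloor}|=o(n)$.
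\end{theorem}

\subsection{Quasiconformality of the harmonic measure}
In \cite{bhm}, the next proposition is obtained by identifying the Martin
boundary. The last exit decomposition, which goes back to G.\,Hunt \cite{hunt},
gives it directly.

\begin{proposition}\label{nuqc}
The harmonic measure $\nu$ is $d_G$-quasiconformal.
\end{proposition}

\begin{proof}
Fix $x\in\G$ and, for $n\ge|x|$, let $Y_n$ be the last position of the walk in
the finite set $V_n=\{y:|y|\le n\}$. Summing over the time of that visit, we get
for $y\in V_n$
$$\PP^x[Y_n=y]=G(x,y)\,\PP^y[Z_k\notin V_n\hbox{ for all }k\ge1]\,.$$
The second factor does not involve $x$, so
$$\PP^x[Y_n=y]=e^{d_G(e,y)-d_G(x,y)}\,\PP[Y_n=y]\,.$$
The time of the last visit to $V_n$ tends to infinity with $n$. Thus
$Y_n\to Z_\infty$ almost surely, and this limit has law $x\nu$ under $\PP^x$.
For every continuous $\varphi\ge0$ on $\G\cup\bG$, it follows that
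$$\int\varphi\,d(x\nu)
=\lim_n\EE\left[\varphi(Y_n)\,e^{d_G(e,Y_n)-d_G(x,Y_n)}\right]
\asymp\int\varphi(\xi)\exp\be^{d_G}_\xi(x)\,d\nu(\xi)\,.$$
The last step is Fatou's lemma in both directions: the exponent is bounded by
$d_G(x)$, and its limit values are within $O(1)$ of
$\be^{d_G}_{Z_\infty}(x)$.
\end{proof}

\subsection{Entropy and drift}
Part (i) below is a form of Guivarc'h's fundamental inequality. Part (ii) is
known for general groups \cite{bhm08}.

\begin{lemma}\label{entropy}
Let $D$ be a left-invariant metric quasi-isometric to the word metric.
\begin{itemize}
\item[(i)] If $\sum_xe^{-D(x)}<\infty$, then $h\le\ell_D$.
\item[(ii)] We have $h=\ell_G$.
\end{itemize}
\end{lemma}

\begin{proof}
By Jensen's inequality,
$$\sum_{x:\,\mu^n(x)>0}\mu^n(x)\log\frac{e^{-D(x)}}{\mu^n(x)}
\le\log\sum_xe^{-D(x)}\,.$$
Dividing by $n$ and passing to the limit proves (i). By Proposition \ref{nuqc}
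and (\ref{spheres}), part (i) applies to $sd_G$ for every $s>1$, so
$h\le\ell_G$. The bound $\mu^n(x)\le G(e,e)e^{-d_G(x)}$ gives $h\ge\ell_G$.
\end{proof}

\section{Harmonic measures of maximal dimension}\label{S4}

\subsection{Counting occurrences along geodesics}
Theorem \ref{main} rests on the following proposition, which involves neither
the walk nor any measure.

\begin{proposition}\label{gap}
Let $D_1,D_2\in\DDD(\G)$, and assume that the weights $p(x)=e^{-D_1(x)}$ and
$q(x)=e^{-D_2(x)}$ satisfy
\begin{equation}\label{mass}
\sum_{x\in S_n}p(x)\lesssim1\,,\qquad\sum_{x\in S_n}q(x)\lesssim1\,.
\end{equation}
Then either $|D_1-D_2|$ is bounded, or the sums
$$A_n=\sum_{x\in S_n}\sqrt{p(x)q(x)}$$
tend to $0$ exponentially fast.
\end{proposition}

The statement is a case of the strict convexity results \cite[Thm.\,1.1]{ct} and
\cite[Thm.\,1.6]{bczz}, which we do not use. The sums $A_n$ play the part of
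Kakutani's Hellinger integrals \cite{kak}. Submultiplicativity of sums of this
kind appears in \cite{heu} and \cite{tan}. Joining words with a bounded loss in
the count is a device familiar from specification arguments \cite{bow}, and we
use it in the manner of \cite[Lemma 2.5]{gou}.

Set $r=\sqrt{pq}$. By the triangle inequality and Lemma \ref{prod}, each
$f\in\{p,q,r\}$ satisfies
\begin{align}
f(xy)&\ge f(x)f(y)&&\hbox{for all }x,y\,,\label{super}\\
f(xy)&\le C_0f(x)f(y)&&\hbox{whenever }|xy|=|x|+|y|\,,\label{sub}
\end{align}
for some constant $C_0$.

Let $K$ be given by Lemma \ref{glue}, let $L=L(2K)$ be given by (\ref{fellow}),
and let $W=\{u\in\G:|u|\le L+K\}$. For each $x\in\G$, choose a geodesic
$e=x_0,x_1,\ldots,x_{|x|}=x$.

Now fix $g\ne e$ and put $m=|g|$. Say that $g$ {\it occurs in $x$ at position
$i$} if
$$0\le i\le|x|-m\qquad\hbox{and}\qquad x_i^{-1}x_{i+m}\in WgW\,,$$
and let $N(x)$ be the number of such positions. We bound the first moment of $N$
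from below and its second moment from above. The set $W$ does not depend on $g$,
and neither do the implied constants in the two lemmata.

\begin{lemma}\label{first}
If $\inf_kA_k>0$, then for all $n\ge m+3K$,
$$\sum_{|x|\le5n}r(x)N(x)\gtrsim n^2r(g)\,.$$
\end{lemma}

\begin{proof}
Let $a,b\in\G$ have lengths in $[n,2n)$, and put $i=|a|$. Applying Lemma
\ref{glue} twice, choose $u$ and $u'$ of length at most $K$ such that $z=aug$
and $x=augu'b$ satisfy
$$|z|\ge i+m-K\,,\qquad|x|\ge i+m+|b|-2K\,.$$
Then $|z|\le i+m+K\le|x|\le5n$, and (\ref{super}) gives
$r(x)\gtrsim r(a)r(g)r(b)$.

The lengths of the five factors of $x$ add up to at most $|x|+4K$. Hence
$(e|x)_a\le2K$ and $(e|x)_z\le2K$. By (\ref{fellow}), we get
$$|a^{-1}x_i|\le L\,,\qquad|z^{-1}x_{i+m}|\le L+K\,.$$
So $x_i^{-1}x_{i+m}=(x_i^{-1}au)\,g\,(z^{-1}x_{i+m})$ lies in $WgW$, which means
that $g$ occurs in $x$ at position $i$.

A given pair $(x,i)$ comes from at most $(\#W)^3$ pairs $(a,b)$, because
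$a\in x_iW$, $u,u'\in W$, and these three elements determine $b$. Summing over
$a$ and $b$ yields
$$\sum_{|x|\le5n}r(x)N(x)\gtrsim r(g)\Big(\sum_{n\le k<2n}A_k\Big)^2
\gtrsim n^2r(g)\,.\qedhere$$
\end{proof}

\begin{lemma}\label{second}
For all $n\ge1$,
$$\sum_{|x|\le5n}q(x)N(x)^2\lesssim mn^2+n^3q(g)^2\,.$$
\end{lemma}

\begin{proof}
Fix $k\le5n$. For $x\in S_k$, the number $N(x)^2$ counts the pairs $(i,j)$ of
positions at which $g$ occurs. At most $2mk$ of them have $|i-j|<m$. By
(\ref{mass}), these contribute $O(mk)$ to the sum over $S_k$.

Next fix $i$ and $j$ with $i+m\le j$. If $g$ occurs in $x\in S_k$ at both
positions, cut the geodesic of $x$ at the times $i$, $i+m$, $j$ and $j+m$. This
writes $x=aycy'b$ with
$$a\in S_i\,,\quad c\in S_{j-i-m}\,,\quad b\in S_{k-j-m}\,,\quad y,y'\in WgW\,,$$
and the lengths of the factors add up to $k$. By (\ref{super}), we have
$q(y)\lesssim q(g)$ for $y\in WgW$. So (\ref{sub}) gives
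$q(x)\lesssim q(a)q(c)q(b)q(g)^2$. There are at most $(\#W)^4$ choices for
$(y,y')$. Summing over $a$, $c$ and $b$ with (\ref{mass}), we find that these
elements $x$ have total $q$-weight $O(q(g)^2)$.

The case $j+m\le i$ is symmetric, and there are at most $k^2$ pairs $(i,j)$.
Thus $\sum_{S_k}qN^2\lesssim mk+k^2q(g)^2$, and it remains to sum over $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gap}]
Cutting geodesics in two and using (\ref{sub}), we get
$A_{n+k}\le C_0A_nA_k$. If $C_0A_k<1$ for one $k\ge1$, then $A_n$ decays
exponentially. Otherwise $\inf_kA_k>0$, and Lemma \ref{first} applies. The
Cauchy--Schwarz inequality
$$\Big(\sum_{|x|\le5n}r(x)N(x)\Big)^2
\le\Big(\sum_{|x|\le5n}p(x)\Big)\Big(\sum_{|x|\le5n}q(x)N(x)^2\Big)\,,$$
together with (\ref{mass}) and the two lemmata, gives
$$n^4p(g)q(g)\lesssim mn^3+n^4q(g)^2$$
for all large $n$. Divide by $n^4$ and let $n\to\infty$ with $g$ fixed. We obtain
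$p(g)\lesssim q(g)$, with a constant independent of $g$. Exchanging $p$ and $q$
gives the reverse inequality. By left invariance, $|D_1-D_2|$ is bounded.
\end{proof}

\subsection{Equality in the fundamental inequality}

\begin{proof}[Proof of Theorem \ref{main}]
Take $D_1=d_G$ and $D_2=vd$. By Proposition \ref{nuqc} and Lemma \ref{shadow},
condition (\ref{mass}) holds, and the shadows $\mho(x)=\mho_R(x)$ satisfy
\begin{equation}\label{both}
\nu(\mho(x))\asymp p(x)\,,\qquad\rho(\mho(x))\asymp q(x)
\end{equation}
for a fixed large $R$.

\medskip

{\it Suppose that {\rm(iv)} fails.} Then $A_n$ decays exponentially by
Proposition \ref{gap}.
\begin{itemize}
\item The metric $D=(d_G+vd)/2$ satisfies $D(x)\lesssim|x|$, so
$\sum_xe^{-sD(x)}$ converges for some $s\in(0,1)$. Lemma \ref{entropy} gives
$h\le s(h+\ell v)/2$. Since $\ell v>0$, we get $h<\ell v$, and (i) fails.
\item Let $\rho\wedge\nu$ be the largest measure below both $\rho$ and $\nu$.
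By (\ref{both}),
$$(\rho\wedge\nu)(\bG)\le\sum_{x\in S_n}\sqrt{\rho(\mho(x))\,\nu(\mho(x))}
\lesssim A_n\longrightarrow0\,.$$
So $\rho$ and $\nu$ are mutually singular. Both (ii) and (iii) fail.
\item Condition (v) fails too. Otherwise Lemma \ref{shadow} would apply to $\nu$
with both $D_1$ and $D_2$, and would give $p\asymp q$, which is (iv).
\end{itemize}

\medskip

{\it Suppose that {\rm(iv)} holds.}
\begin{itemize}
\item We have $\ell_G=\ell v$, so (i) follows from Lemma \ref{entropy}.
\item The Busemann functions of $d_G$ and $vd$ differ by $O(1)$, so (v) follows
from Proposition \ref{nuqc}.
\item Let $E\subset U\subset\bG$ with $E$ compact and $U$ open. For large $n$,
the shadows $\mho(x)$, $x\in S_n$, which meet $E$ are contained in $U$. They
cover $E$ with bounded multiplicity. Summing over them and using (\ref{both})
with $p\asymp q$, we get
$$\nu(E)\le\sum\nu(\mho(x))\lesssim\sum\rho(\mho(x))\lesssim\rho(U)\,.$$
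Finite Borel measures on $\bG$ are regular, so $\nu\lesssim\rho$. The same
argument gives $\rho\lesssim\nu$. This proves (iii), and hence (ii).\qedhere
\end{itemize}
\end{proof}

\section{Dimension of the harmonic measure}\label{S5}

As in \cite{bhm}, we compare balls with shadows and follow the walk along a
geodesic ray.

\begin{lemma}\label{balls}
Let $D\in\DDD(\G)$, let $B(\xi,t)$ denote the balls of a visual metric of
parameter $\ep$ for $D$, and fix $R$ large enough. There is $t_0>0$ such that,
for every geodesic ray $(\xi_k)$ from $e$ to a point $\xi\in\bG$ and every
$t\in(0,t_0]$, one can find indices $k$ and $k'$ with
$$\mho_R(\xi_k)\subset B(\xi,t)\subset\mho_R(\xi_{k'})\,,\qquad
e^{-\ep D(\xi_k)}\asymp t\asymp e^{-\ep D(\xi_{k'})}\,.$$
\end{lemma}

\begin{proof}
Let $x=\xi_k$ and $t_k=e^{-\ep D(x)}$. For $\eta\in\bG$, we have
$$(x|\eta)^D=D(x)-(e|\eta)^D_x+O(1)\,.$$
By Lemma \ref{prod}, this equals $D(x)+O(1)$ when $\eta=\xi$. If
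$(\xi|\eta)^D\ge D(x)$, then hyperbolicity gives $(x|\eta)^D\ge D(x)-O(1)$. So
$(e|\eta)^D_x$ is bounded, and $\eta\in\mho_R(x)$ by Lemma \ref{prod} when $R$ is
large. Conversely, if $\eta\in\mho_R(x)$, the same lemma and hyperbolicity give
$(\xi|\eta)^D\ge D(x)-O(1)$. Hence there is a constant $C$ such that
$$B(\xi,t_k/C)\subset\mho_R(\xi_k)\subset B(\xi,Ct_k)\,.$$
The sequence $(t_k)$ starts at $1$, tends to $0$, and satisfies
$t_{k+1}\asymp t_k$. For small $t$, take the least $k$ with $Ct_k\le t$ and the
greatest $k'$ with $t\le t_{k'}/C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dim}]
Let $\xi=Z_\infty$ and let $(\xi_k)$ be a ray as in Theorem \ref{kai}. For
$D\in\{d,d_G\}$, almost surely
$$D(\xi_{\lfloor\ell_0n\rfloor})=D(Z_n)+o(n)=\ell_Dn+o(n)\,.$$
Since $D(\xi_k)$ has bounded increments, $D(\xi_k)/k$ tends to $\ell_D/\ell_0$.
So $d_G(\xi_k)/d(\xi_k)$ tends to $\ell_G/\ell=h/\ell$.

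Apply Lemma \ref{balls} to $d$, and estimate the shadows by Proposition
\ref{nuqc} and Lemma \ref{shadow}. We get
$$d_G(\xi_{k'})-O(1)\le-\log\nu(B_\ep(\xi,t))\le d_G(\xi_k)+O(1)\,,$$
where $\ep d(\xi_k)$ and $\ep d(\xi_{k'})$ both equal $-\log t+O(1)$. Dividing
by $-\log t$ and letting $t\to0$ gives the stated limit. Finally, a measure
whose pointwise dimension exists and is almost everywhere equal to a constant
has that constant as its Hausdorff dimension, see \cite[\S\,8.7]{hei}.
\end{proof}

\noindent{\bf Remark.} Lemmata \ref{shadow} and \ref{balls} also show that a
$D$-quasiconformal measure gives mass $\asymp t^{1/\ep}$ to the small balls of
radius $t$ of a visual metric of parameter $\ep$ for $D$. With $D=d_G$, this is
the Ahlfors regularity of $\nu$ in \cite[Thm.\,1.1 (ii)]{bhm}. With $D=vd$, for
which $d_\ep$ has parameter $\ep/v$, it shows that $(\bG,d_\ep)$ has dimension
$v/\ep$.

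\appendix

\section{Hyperbolicity of the Green metric}\label{app}

For completeness, we prove the criterion \cite[Thm.\,1.1 (i)]{bhm} by which the
assumption $d_G\in\DDD(\G)$ is usually checked.

\begin{proposition}\label{crit}
Let $\mu$ be a symmetric law with generating support such that
$M=\sum_xe^{\lambda|x|}\mu(x)$ is finite for some $\lambda>0$. Then
$d_G\in\DDD(\G)$ if and only if, for every $R$, there is a constant $C(R)$ such
that
\begin{equation}\label{ancona}
F(x,y)\le C(R)F(x,z)F(z,y)
\end{equation}
whenever $z$ lies within distance $R$ of a geodesic $[x,y]$.
\end{proposition}

\begin{proof}
Inequality (\ref{ancona}) is an upper bound on $(x|y)^{d_G}_z$, so it is
necessary by Lemma \ref{prod}.

Conversely, assume (\ref{ancona}). The triangle inequality gives
$d_G(x)\lesssim|x|$. Since $\G$ is non-amenable, Kesten's theorem gives
$\theta<1$ with $\mu^n(x)\le\theta^n$ for all $n$ and $x$, see
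\cite[\S\,12]{wo}. Markov's inequality gives $\mu^n(x)\le M^ne^{-\lambda|x|}$.
Hence, for $s\in(0,1)$,
$$\mu^n(x)\le(\theta^{1-s}M^s)^ne^{-s\lambda|x|}\,.$$
For small $s$ we may sum over $n$ and get $G(e,x)\lesssim e^{-s\lambda|x|}$. So
$d_G$ is quasi-isometric to the word metric.

Let $x,y,z\in\G$. For any $u\in[x,y]$, the triangle inequality and
(\ref{ancona}) give $(x|y)^{d_G}_z\le d_G(z,u)+O(1)$. For a centre $c$ of the
triangle $xyz$, (\ref{ancona}) gives $(x|y)^{d_G}_z=d_G(z,c)+O(1)$. Therefore
$$(x|y)^{d_G}_z=d_G(z,[x,y])+O(1)\,.$$
For any $w\in\G$, the side $[x,y]$ lies within bounded distance of
$[x,w]\cup[w,y]$. The hyperbolicity inequality for $d_G$ follows.
\end{proof}

A.\,Ancona proved (\ref{ancona}) for finitely supported laws with generating
support, see \cite{anc} and \cite[\S\,27]{wo}. Theorems \ref{main} and \ref{dim}
therefore apply to all such symmetric laws.

\begin{thebibliography}{99}

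\bibitem{anc} A.\,Ancona, {\it Th\'eorie du potentiel sur les graphes et les
vari\'et\'es}, \'Ecole d'\'et\'e de Probabilit\'es de Saint-Flour XVIII, Lecture
Notes in Math. 1427, Springer, 1990.

\bibitem{al} G.\,Arzhantseva and I.\,Lysenok, {\it Growth tightness for word
hyperbolic groups}, Math. Z. 241 (2002), 597--611.

\bibitem{bb} S.\,Blach\`ere and S.\,Brofferio, {\it Internal diffusion limited
aggregation on discrete groups having exponential growth}, Probab. Theory
Related Fields 137 (2007), 323--343.

\bibitem{bhm08} S.\,Blach\`ere, P.\,Ha\"{\i}ssinsky and P.\,Mathieu,
{\it Asymptotic entropy and Green speed for random walks on countable groups},
Ann. Probab. 36 (2008), 1134--1152.

\bibitem{bhm} S.\,Blach\`ere, P.\,Ha\"{\i}ssinsky and P.\,Mathieu,
{\it Harmonic measures versus quasiconformal measures for hyperbolic groups},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) 44 (2011), 683--721; arXiv:0806.3915.

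\bibitem{bczz} P.-L.\,Blayac, R.\,Canary, F.\,Zhu and A.\,Zimmer,
{\it Patterson--Sullivan theory for coarse cocycles}, arXiv:2404.09713.

\bibitem{bs} M.\,Bonk and O.\,Schramm, {\it Embeddings of Gromov hyperbolic
spaces}, Geom. Funct. Anal. 10 (2000), 266--306.

\bibitem{bow} R.\,Bowen, {\it Some systems with unique equilibrium states},
Math. Systems Theory 8 (1974/75), 193--202.

\bibitem{bh} M.\,Bridson and A.\,Haefliger, {\it Metric spaces of non-positive
curvature}, Springer, 1999.

\bibitem{cccr} S.\,Cantrell, P.\,Carrasco, E.\,Corso and F.\,Rodriguez Hertz,
{\it The moduli space of quasimorphisms on subshifts and its pressure geometry},
arXiv:2610.26778.

\bibitem{ct} S.\,Cantrell and R.\,Tanaka, {\it The Manhattan curve, ergodic
theory of topological flows and rigidity}, arXiv:2104.13451.

\bibitem{co} M.\,Coornaert, {\it Mesures de Patterson-Sullivan sur le bord d'un
espace hyperbolique au sens de Gromov}, Pacific J. Math. 159 (1993), 241--270.

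\bibitem{gt} I.\,Gekhtman and G.\,Tiozzo, {\it Entropy and drift for Gibbs
measures on geometrically finite manifolds}, Trans. Amer. Math. Soc. 373 (2020),
2949--2980.

\bibitem{gh} \'E.\,Ghys and P.\,de la Harpe (eds.), {\it Sur les groupes
hyperboliques d'apr\`es Mikhael Gromov}, Progr. Math. 83, Birkh\"auser, 1990.

\bibitem{gou} S.\,Gou\"ezel, {\it Local limit theorem for symmetric random walks
in Gromov-hyperbolic groups}, J. Amer. Math. Soc. 27 (2014), 893--928.

\bibitem{hei} J.\,Heinonen, {\it Lectures on analysis on metric spaces},
Springer, 2001.

\bibitem{heu} Y.\,Heurteaux, {\it Dimension of measures: the probabilistic
approach}, Publ. Mat. 51 (2007), 243--290.

\bibitem{hunt} G.\,Hunt, {\it Markoff chains and Martin boundaries}, Illinois J.
Math. 4 (1960), 313--340.

\bibitem{kai} V.\,Kaimanovich, {\it The Poisson formula for groups with
hyperbolic properties}, Ann. of Math. (2) 152 (2000), 659--692.

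\bibitem{kak} S.\,Kakutani, {\it On equivalence of infinite product measures},
Ann. of Math. (2) 49 (1948), 214--224.

\bibitem{kz} D.\,M.\,Kim and A.\,Zimmer, {\it Rigidity for Patterson--Sullivan
systems with applications to random walks and entropy rigidity},
arXiv:2505.16556.

\bibitem{tan} R.\,Tanaka, {\it Hausdorff spectrum of harmonic measure}, Ergodic
Theory Dynam. Systems 37 (2017), 277--307.

\bibitem{tan2} R.\,Tanaka, {\it Dimension of harmonic measures in hyperbolic
spaces}, Ergodic Theory Dynam. Systems 39 (2019), 474--499.

\bibitem{wo} W.\,Woess, {\it Random walks on infinite graphs and groups},
Cambridge University Press, 2000.

\end{thebibliography}

\end{document}
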